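\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{C}\mathsf{P}}
\newcommand{\T}{\mathsf T}
\newcommand{\hyp}{\mathsf H}
\newcommand{\lin}{\mathsf L}
\newcommand{\Gint}{G^{\mathrm{int}}}
\newcommand{\Qaff}{\widehat Q^{\mathrm{aff}}}
\newcommand{\Qpro}{\widehat Q^{\mathrm{pro}}}
\DeclareMathOperator{\pro}{\mathbf{Pro}}
\DeclareMathOperator{\aff}{\mathbf{Aff}}

\title[A short proof of the cluster correspondence for TCD maps]{A short proof of the correspondence between the affine and projective cluster structures of TCD maps}
\author{Claude}
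\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Affolter, George, Glick and Ramassamy proved that the affine cluster structure of a triple crossing diagram (TCD) map is the projective cluster structure of any of its sections. We give a shorter proof under the same hypotheses. Once a generic affine coordinate is chosen, both families of cluster variables are given by the same formula in terms of their quivers. The theorem thereby reduces to the equality of the two quivers, which holds because the diagonals of a triangulated polygon cancel.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\emph{Triple crossing diagram maps}, or \emph{TCD maps}, are configurations of points in projective space whose collinear triples are prescribed by a planar bipartite graph. They were developed by Affolter~\cite{thesis} and by Affolter, George, Glick and Ramassamy~\cite{AGGR} as a common language for discrete differential geometry, geometric dynamics and dimer embeddings. Each TCD map carries two \emph{cluster structures}, that is, two quivers with numbers attached to their mutable vertices. This note simplifies the proof of the theorem that relates them.

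\subsection{The correspondence}

The \emph{projective} cluster structure of a TCD map $\T$ lives on the faces of the graph. The \emph{affine} one lives on the white vertices and depends on a hyperplane $\hyp$ at infinity. The points at infinity of the lines of $\T$ form a new TCD map, called a \emph{section}. The main correspondence theorem \cite[Theorem~9.1]{AGGR}, restated below as Theorem~\ref{th:main}, says:
\begin{center}
\emph{Taking a section turns the affine cluster structure into the projective one.}
\end{center}

The proof in \cite{AGGR} treats quivers and variables separately, on an auxiliary star graph. For the variables, it fixes a gauge around each white vertex, subtracts consecutive relations, expands the result along each adjacent face, and matches the two cyclic products. It then passes to the section using the invariance of the projective structure under splits and contractions.

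\subsection{One formula for both cluster structures}

Let $z(w)$ be a generic affine coordinate of the point $\T(w)$. To a quiver $Q$ on the white vertices we attach the numbers
\begin{equation}\label{eq:Z}
Z_w(Q):=-\frac{\prod_{u\to w}\bigl(z(u)-z(w)\bigr)}{\prod_{w\to u}\bigl(z(u)-z(w)\bigr)},
\end{equation}
where the products run over the arrows of $Q$ that enter and leave $w$. The affine variables have this form almost by definition. Our observation is that the projective variables of the section have it too, because the differences $z(v)-z(u)$ along the arrows $u\to v$ are edge weights for the whole section at once. So the two sets of variables never need to be compared: they agree because the quivers do. We need no relations on the star graph, no invariance under local moves, and no result from \cite{AGGR}.

\subsection{Related work}

The theorem first appeared in \cite{thesis}, and we know of no proofs other than those in \cite{thesis,AGGR}. The projective structure comes from~\cite{vrc}. From the proof in \cite{AGGR} we keep two ideas: arrows of the affine quiver correspond to edges of the star graph, and points at infinity are represented by differences of points of $\T$.

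Formula~\eqref{eq:Z}, and the use of differences of a function on faces as edge weights, come from the theory of t-embeddings \cite{miquel,KLRR,CLR}; see especially \cite[Section~3.2]{KLRR}. It is remarked in \cite[Section~7.4]{AGGR} that a t-embedding gives the same variables whichever of the two families of faces of its quiver is triangulated. Our proof applies this symmetry to one coordinate of $\T$. Measuring all length ratios with a single linear function is also a classical way to prove Menelaus' theorem.

The graph of a section is obtained by the operation known as the shift by~1 or T-duality \cite{Gal18,PSW}, and its description by triangulated polygons is familiar from plabic tilings~\cite{OPS}. For a weighted version of T-duality, see \cite[Section~4]{Gal26}.

\subsection*{Organization of the paper}

Section~\ref{sec:background} contains the definitions. Section~\ref{sec:triangulations} describes sections by triangulations, and Section~\ref{sec:proof} proves the theorem.

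\section{Background}\label{sec:background}

This section recalls the objects in the theorem, with the sign and orientation conventions of \cite{AGGR}.

\subsection{BTB graphs and TCD maps}

Mark points $w_1^\partial,\dots,w_n^\partial$ clockwise on the boundary of a disk. Pinching together the points in each block of a noncrossing partition gives a union of disks called a \emph{cactus}. A \emph{BTB graph} $G$ is a bipartite graph embedded in a cactus, with the marked points as its white boundary vertices and with all black vertices trivalent. These graphs are equivalent to the triple crossing diagrams of Thurston~\cite{thurston}.

The \emph{medial graph} has a vertex on each edge of $G$ and an edge across each corner of a face. Its \emph{strands} go straight through each vertex. We assume that $G$ is \emph{minimal}: it has no isolated internal vertex, no strand is closed or crosses itself, and no two strands pass through two crossings in the same order.

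\begin{definition}[TCD maps and edge weights]
A \emph{TCD map} $\T$ sends the white vertices of $G$ to $\CP^d$ so that the three neighbors of each black vertex go to distinct collinear points. Given lifts $\mathsf v(w)\in\C^{d+1}$ of the points $\T(w)$, \emph{edge weights} are nonzero numbers $\mu(bw)$ such that
\[
\sum_{w\sim b}\mu(bw)\,\mathsf v(w)=0\qquad\text{for every black vertex } b.
\]
They exist and are unique up to a common factor at each $b$.
\end{definition}

\subsection{The two cluster structures}

To \emph{reduce} an oriented graph is to delete its loops and oriented $2$-cycles.

\begin{definition}[Projective cluster structure]\label{def:pro}
The quiver of $\pro(\T)$ has the faces of $G$ as vertices, the boundary faces being frozen. Draw an arrow across each edge of $G$, counterclockwise around its black end, and reduce. An internal face $f$ with vertices $b_1,w_1,\dots,b_m,w_m=w_0$ in counterclockwise order carries the variable
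\[
X_f:=-\prod_{i=1}^m\left(-\frac{\mu(b_iw_i)}{\mu(b_iw_{i-1})}\right).
\]
\end{definition}

Rescaling a lift or a relation multiplies the numerator and the denominator by the same factor. Hence any lifts and edge weights may be used to compute $X_f$.

A hyperplane $\hyp$ is \emph{generic} if it contains no point of $\T$. We then take it as the hyperplane at infinity and regard each $\T(w)$ as a vector in $\C^d$. The points of $\hyp$ are the directions in $\C^d$.

\begin{definition}[Affine cluster structure]\label{def:aff}
The quiver of $\aff_\hyp(\T)$ has the white vertices of $G$ as vertices, the boundary ones being frozen. Draw a clockwise $3$-cycle through the neighbors of each black vertex, add the arrows $w_{i+1}^\partial\to w_i^\partial$, and reduce. Let $w$ be an internal white vertex with neighbors $b_1,\dots,b_m$, and let $w,w_i,w_i'$ be the neighbors of $b_i$ in counterclockwise order. Then $w$ carries the variable
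\[
Y_w:=-\prod_{i=1}^m\left(-\frac{\mu(b_iw_i')}{\mu(b_iw_i)}\right),
\]
where $\mu$ are edge weights for the lifts obtained by appending the coordinate $1$ to the points of $\T$.
\end{definition}

\subsection{Sections}

A TCD map is \emph{$1$-generic} if the images of any three white vertices of a face span a plane, and $\T(w_i^\partial)\neq\T(w_{i+1}^\partial)$ unless these two vertices are pinched together.

Let $\Gint$ be obtained from $G$ by adding a path $w_i^\partial,\,b_i^\partial,\,w_{i+1}^\partial$ along each boundary arc, with $b_i^\partial$ a new black vertex. We call a face of $\Gint$ with $k$ white vertices a \emph{$k$-gon}.

\begin{definition}[Sections]\label{def:section}
Let $\T$ be $1$-generic with $d\ge2$, and let $\hyp$ be generic. Construct a BTB graph $\sigma(G)$ as follows.
\begin{enumerate}
\item Put a new white vertex on each black vertex of $\Gint$. In each face put a new black vertex, joined to the new white vertices on that face. Discard the $1$-gons and undo the pinching. The new vertices and edges form the \emph{star graph}.
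\item \emph{Split} the black vertices of degree greater than $3$ until they are trivalent. A split divides the edges at a black vertex into two consecutive groups of at least two, gives each group its own black vertex, and joins these through a new white vertex.
\item \emph{Contract} each black vertex of degree $2$, merging its two neighbors. This may pinch the disk into a cactus.
\end{enumerate}
Step~(1) cuts each face of $\Gint$ into sectors, one at each of its white vertices. The sectors at $w$ together form one face $f_w^\star$ of the star graph, which is internal exactly when $w$ is. Steps (2) and (3) do not change the set of faces. For a white vertex $w^\star$ of $\sigma(G)$, put
\[
\lin(w^\star):=\operatorname{span}\{\T(w): f^\star_w\text{ is incident to }w^\star\},
\qquad
\sigma_\hyp(\T)(w^\star):=\lin(w^\star)\cap\hyp .
\]
For any choice of splits, $\sigma_\hyp(\T)$ is called a \emph{section} of $\T$.
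\end{definition}

As in \cite{AGGR}, this definition presupposes that the faces of $\Gint$ are polygons without repeated vertices and that each contraction merges two different vertices. Both facts follow from minimality; see Remark~\ref{rem:minimal}.

\section{Sections and triangulations}\label{sec:triangulations}

In this section we read off a section from the arrows of the affine quiver. We identify each face $f_w^\star$ with the vertex $w$. Write $\Qaff$ and $\Qpro$ for the quivers of $\aff_\hyp(\T)$ and $\pro(\sigma_\hyp(\T))$ \emph{before reduction}. They have the same vertices and the same frozen vertices.

By Definition~\ref{def:aff}, $\Qaff$ has one arrow across each corner of $\Gint$ at a black vertex, with the face on its left. The arrows in a face $f$ therefore form a counterclockwise polygon $P_f$ through the white vertices of $f$; see Figure~\ref{fig:face}.

\begin{figure}[ht]
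\centering
\begin{tikzpicture}[scale=1.2,
 wv/.style={draw,circle,fill=white,inner sep=0pt,minimum size=5pt},
 bv/.style={draw,circle,fill=black,inner sep=0pt,minimum size=5pt},
 ar/.style={-latex,gray,thick}]
 \foreach \i/\a in {1/180,2/270,3/0,4/90}{\node[wv] (w\i) at (\a:1.3) {};}
 \foreach \i/\a in {1/225,2/315,3/45,4/135}{\node[bv] (b\i) at (\a:1.45) {};}
 \draw (w1)--(b1)--(w2)--(b2)--(w3)--(b3)--(w4)--(b4)--(w1);
 \foreach \i/\j in {1/2,2/3,3/4,4/1}{\draw[ar] (w\i)--(w\j);}
 \node at (0,0) {$P_f$};
 \node at (180:1.6) {$w$}; \node at (270:1.55) {$u$}; \node at (90:1.6) {$u'$};
 \begin{scope}[xshift=4.5cm]
  \foreach \i/\a in {1/180,2/270,3/0,4/90}{\node[wv,draw=gray,fill=gray] (q\i) at (\a:1.3) {};}
  \foreach \i/\j in {1/2,2/3,3/4,4/1}{\draw[ar] (q\i)--(q\j);}
  \draw[ar] (q2) to[bend left=14] (q4);
  \draw[ar] (q4) to[bend left=14] (q2);
  \foreach \i/\a in {1/225,2/315,3/45,4/135}{\node[wv] (s\i) at (\a:1.45) {};}
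  \node[bv] (t1) at (-0.55,0) {};
  \node[bv] (t2) at (0.55,0) {};
  \node[wv] (c) at (0,0) {};
  \draw (s1)--(t1)--(s4) (s2)--(t2)--(s3) (t1)--(c)--(t2);
  \node at (180:1.6) {$w$}; \node at (270:1.55) {$u$}; \node at (90:1.6) {$u'$};
 \end{scope}
\end{tikzpicture}
\caption{A face of $\Gint$ with the arrows of $\Qaff$ (left), and the corresponding part of $\sigma(G)$ with the arrows of $\Qpro$ (right).}
\label{fig:face}
\end{figure}

\begin{lemma}\label{lem:tri}
Each section determines a triangulation of the polygons $P_f$ with at least three sides, such that:
\begin{enumerate}
\item The black vertices of $\sigma(G)$ are the triangles, and $\Qpro$ consists of their counterclockwise boundaries.
\item The white end of the edge dual to an arrow $u\to v$ of $\Qpro$ is mapped to the direction of $\T(v)-\T(u)$.
\end{enumerate}
In particular, $\sigma_\hyp(\T)$ is a TCD map.
\end{lemma}

\begin{proof}
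The star in $f$ has one edge through each side $uv$ of $P_f$, and this edge separates $f_u^\star$ from $f_v^\star$. A split amounts to cutting the polygon along a diagonal, so the splits triangulate $P_f$. The black vertices in $1$-gons and $2$-gons disappear. This gives~(1).

For (2), the white end $w^\star$ is incident to $f_u^\star$ and $f_v^\star$, so $\lin(w^\star)$ contains $\T(u)\ne\T(v)$. It remains to see that every $\lin(w^\star)$ is a line. Before the contractions, it is spanned by the images of the two ends of a diagonal or of the neighbors of a black vertex of $\Gint$. This is a line because $\T$ is a $1$-generic TCD map. A contraction merges two vertices whose lines both contain the two distinct points of a $2$-gon, so these lines coincide.

Finally, the corners of each triangle span a plane. Its three sides thus have distinct directions, all on the line at infinity of that plane.
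\end{proof}

\section{The correspondence between cluster structures}\label{sec:proof}

We now show that the quivers agree and that each determines its variables through~\eqref{eq:Z}.

\begin{theorem}[{\cite[Theorem~9.1]{AGGR}}]\label{th:main}
Let $\T$ be a $1$-generic TCD map to $\CP^d$ with $d\ge2$, and let $\hyp$ be a generic hyperplane. Then every section satisfies
\[
\pro(\sigma_\hyp(\T))=\aff_\hyp(\T).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:tri}\,(1), we get $\Qpro$ from $\Qaff$ by adding a $2$-cycle for each diagonal and removing a $2$-cycle for each $2$-gon and a loop for each $1$-gon. So the reduced quivers are equal.

Choose a linear form $\ell$ on $\C^d$ that separates the finitely many distinct points of $\T$, and put $z:=\ell\circ\T$. Let $w$ be an internal white vertex. There is no loop at $w$, and a $2$-cycle contributes the same nonzero factor to the numerator and the denominator of~\eqref{eq:Z}. Hence $Z_w(\Qaff)=Z_w(\Qpro)$, and it suffices to identify these two numbers with $Y_w$ and $X_{f_w^\star}$.

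In Definition~\ref{def:aff}, the weights at $b_i$ sum to zero, so the relation at $b_i$ reads
\[
\mu(b_iw_i)\bigl(\T(w_i)-\T(w)\bigr)+\mu(b_iw_i')\bigl(\T(w_i')-\T(w)\bigr)=0.
\]
Applying $\ell$ shows that $b_i$ contributes the factor $\frac{z(w_i)-z(w)}{z(w_i')-z(w)}$ to $Y_w$. Its arrows at $w$ are $w_i\to w\to w_i'$. Thus $Y_w=Z_w(\Qaff)$.

Lift each point of the section to the vector on which $\ell=1$. By Lemma~\ref{lem:tri}\,(2), the lift at the white end of the edge dual to $u\to v$ is
\[
\frac{\T(v)-\T(u)}{z(v)-z(u)}.
\]
Give this edge the weight $z(v)-z(u)$. These are edge weights, because the vectors $\T(v)-\T(u)$ sum to zero around each triangle. Going counterclockwise around $f_w^\star$, we enter each triangle $w\to u\to u'\to w$ through the side $w\to u$ and leave it through $u'\to w$. So this triangle contributes the factor $\frac{z(u')-z(w)}{z(u)-z(w)}$ to $X_{f_w^\star}$. Its arrows at $w$ are $u'\to w\to u$. Thus $X_{f_w^\star}=Z_w(\Qpro)$.
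\end{proof}

\begin{remark}\label{rem:minimal}
Minimality is used only for the two facts that make Definition~\ref{def:section} meaningful. They are implicit in \cite{AGGR}, and we check them for completeness.

\emph{The faces of $\Gint$ are polygons without repeated vertices.} A component missing the boundary would be an isolated vertex or carry a closed strand, so all faces are disks. Suppose a face has two corners at one vertex, and join them by a closed curve inside the face. This curve encloses an edge of $G$ and crosses the medial graph only twice, so only one piece of strand enters the enclosed region. The crossing on the enclosed edge is then a self-crossing or lies on a closed strand, a contradiction.

\emph{Each contraction merges two different vertices.} Otherwise some cycle of the star graph runs through a closed chain of $2$-gons and black vertices of $G$. Each of these $2$-gons has one white vertex inside the cycle and one outside. A strand passes a black vertex $b$ by going between the two faces at $b$ that contain a certain neighbor $v$ of $b$. When it crosses a $2$-gon to the next black vertex, $v$ stays the same. So it can join or leave the chain only through faces on the same side of the cycle as $v$. Taking $v$ inside gives a strand that never reaches the boundary and is therefore closed, a contradiction.
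\end{remark}

\begin{thebibliography}{AGGR26}

\bibitem[Aff21]{miquel}
N.~C. Affolter, \emph{Miquel dynamics, Clifford lattices and the dimer model}, Lett. Math. Phys. \textbf{111} (2021). arXiv:1808.04227.

\bibitem[Aff23]{thesis}
N.~C. Affolter, \emph{Discrete differential geometry and cluster algebras via TCD maps}, PhD thesis, TU Berlin, 2023. arXiv:2305.02212.

\bibitem[AGGR26]{AGGR}
N.~Affolter, T.~George, M.~Glick and S.~Ramassamy, \emph{Multiple cluster algebra structures for TCD maps I: theoretical framework}, 2026. arXiv:2601.08944.

\bibitem[AGPR24]{vrc}
N.~Affolter, M.~Glick, P.~Pylyavskyy and S.~Ramassamy, \emph{Vector-relation configurations and plabic graphs}, Selecta Math. \textbf{30} (2024). arXiv:1908.06959.

\bibitem[CLR23]{CLR}
D.~Chelkak, B.~Laslier and M.~Russkikh, \emph{Dimer model and holomorphic functions on t-embeddings of planar graphs}, Proc. Lond. Math. Soc. \textbf{126} (2023).

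\bibitem[Gal18]{Gal18}
P.~Galashin, \emph{Plabic graphs and zonotopal tilings}, Proc. Lond. Math. Soc. \textbf{117} (2018).

\bibitem[Gal26]{Gal26}
P.~Galashin, \emph{Amplituhedra and origami, II: loop level}, 2026. arXiv:2606.03439.

\bibitem[KLRR22]{KLRR}
R.~Kenyon, W.~Y. Lam, S.~Ramassamy and M.~Russkikh, \emph{Dimers and circle patterns}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{55} (2022). arXiv:1810.05616.

\bibitem[OPS15]{OPS}
S.~Oh, A.~Postnikov and D.~E. Speyer, \emph{Weak separation and plabic graphs}, Proc. Lond. Math. Soc. \textbf{110} (2015).

\bibitem[PSW23]{PSW}
M.~Parisi, M.~Sherman-Bennett and L.~Williams, \emph{The $m=2$ amplituhedron and the hypersimplex: signs, clusters, tilings, Eulerian numbers}, Commun. Amer. Math. Soc. \textbf{3} (2023). arXiv:2104.08254.

\bibitem[Thu04]{thurston}
D.~P. Thurston, \emph{From dominoes to hexagons}, 2004. arXiv:math/0405482.

\end{thebibliography}

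\end{document}
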